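# The vertex-face correspondence and elliptic 6j-symbols for every rank and every Young diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konno identified the pairing of fused vertex-face intertwining vectors of the eight-vertex model with the elliptic 6j-symbols. We evaluate this pairing for Belavin's model of any rank, fused along any Young diagram. The result is an elliptic analogue of the Gelfand–Graev formula. For one-row diagrams we also obtain a single multiple elliptic hypergeometric series. We deduce explicit formulas for all fused $A^{(1)}_{N-1}$ face weights in which one of the two diagrams is a row.

## 1. Introduction

Konno [K1] proved that the pairing of a $k$-fold fused intertwining vector of the eight-vertex model with a dual one is the coefficient $R_n^m$ in

$$[\alpha\pm z]_n[\beta\pm z]_{k-n}=\sum_m R_n^m\,[\gamma\pm z]_m[\delta\pm z]_{k-m},\tag{1}$$

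in the case $\alpha+\beta=\gamma+\delta$. By Rosengren [R1], $R_n^m$ is a ${}_{12}V_{11}$ series. It specializes to the fused $\mathfrak{sl}_2$ face weights, which are the elliptic 6j-symbols of [FT].

**Known results beyond this case.**

- For $\mathfrak{gl}_N$, intertwining vectors and fusion along arbitrary Young diagrams were constructed in [JMO, C, JKMO]. Fusion presents the pairing as a sum over paths, with a number of summations that grows with the diagram. Hasegawa [H] treated one-column diagrams by a determinant identity.
- Ito and Noumi [IN] studied transition coefficients between elliptic interpolation functions of type $A$. These coincide with our one-row pairing, and their formula is again a sum over paths of length $k$.
- Rosengren [R3] obtained $A_n$ series as generalized 6j-symbols from tensor products for $\mathfrak{sl}_2$.
- Gelfand–Tsetlin bases for elliptic quantum groups were constructed in [K2, KM].
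- Bosnjak and Mangazeev [BM] gave an explicit $R$-matrix for two symmetric representations in the trigonometric, non-dynamical case.

**What is new.** To my knowledge, the following results are new for $N\ge3$.

- **Theorem A** evaluates the pairing for every $N$ and every diagram $\lambda$. It is an entry of a product of $N(N-1)$ matrices with completely factorized entries. The number of summations depends only on $N$, and no condition like $\alpha+\beta=\gamma+\delta$ is imposed.
- **Theorem B** expresses the one-row pairing as a single $(N-1)$-fold elliptic hypergeometric series. For $N=2$ it contains the theorems of Konno and Rosengren.
- **Theorem C** shows that the pairing specializes to the fused face weights for $\lambda$ and any one-row diagram. Theorems A and B therefore evaluate these weights.

The proof of Theorem A extends Rosengren's idea [R1] of iterating a binomial theorem. Its shape follows the formula of Gelfand and Graev [GG] for matrix elements of $GL_N$.

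## 2. Definitions and results

Put $[x]=\vartheta_1(\eta x|\tau)$, and assume $[n]\neq0$ for all nonzero integers $n$. Write

$$[x]_n=[x][x+1]\cdots[x+n-1],\qquad [x]_{-n}=\frac1{[x-n]_n},\qquad \rho(x)=\frac{[x+1]}{[x]}.$$

For a vector or multiset $a$, let $|a|$ be the sum of its entries. For a vector, put $\Delta(a)=\prod_{i<j}[a_j-a_i]$. The standard basis of $\mathbb C^N$ is $e_1,\dots,e_N$, and $\mathbf 1=\sum e_i$. The heights $a,c\in\mathbb C^N$ and the spectral parameters $u,v$ are generic.

### 2.1 The vertex-face correspondence

Let $\Theta_N(\zeta)$ be the $N$-dimensional space of entire functions with the quasi-periodicity of $\prod_{j=1}^N[z-w_j]$, where $|w|=\zeta$. We regard

$$H(u_1,\dots,u_k)=\bigotimes_{s=1}^k\Theta_N(u_s+s-1)$$

as a space of functions of $z_1,\dots,z_k$. Let $\sigma_s$ exchange $z_s$ and $z_{s+1}$, and put

$$R_s(x)=\frac{[1][d+x]}{[x][d]}+\frac{[d-1]}{[d]}\,\sigma_s,\qquad d=z_{s+1}-z_s.\tag{2}$$

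We use three facts from [SU, FP].

- $R_s(u_{s+1}-u_s)$ maps $H(\dots,u_s,u_{s+1},\dots)$ to $H(\dots,u_{s+1},u_s,\dots)$.
- The braid relation $R_s(y)R_{s+1}(x+y)R_s(x)=R_{s+1}(x)R_s(x+y)R_{s+1}(y)$ holds.
- Translating $z_s$ by $(u_s+s-1)/N$ identifies each $H$ with $V^{\otimes k}$, where $V=\Theta_N(0)$. Then $R_s(x)$ becomes a matrix on the factors $s,s+1$ that depends only on $x$. It is Belavin's $R$-matrix in braid form, up to normalization.

Limits and regularity always refer to this identification. The matrix $R_s(x)$ has poles only where $[x]=0$. Formula (2) and the three-term theta identity give

$$R_s(-x)R_s(x)=\rho(x)\rho(-x),\qquad R_s(x)=\frac{[1]}{[x]}\,\mathrm{id}+O(1)\quad(x\to0).\tag{3}$$

In particular, $R_s(1)R_s(-1)=R_s(-1)R_s(1)=0$.

For a word $\mathbf i=(i_1,\dots,i_k)$ in $\{1,\dots,N\}$, put $a^{(s)}=a+e_{i_1}+\dots+e_{i_{s-1}}$. Let $\psi_{\mathbf i}(a)$ be evaluation at the point $z_s=a^{(s)}_{i_s}$. Thus the successive letters $i$ carry the points $a_i,a_i+1,\dots$. This functional is a tensor product of intertwining vectors [S, H]. From (2) we read off the vertex-face correspondence:

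$$\psi_{\mathbf i}R_s(x)=\begin{cases}\rho(x)\,\psi_{\mathbf i},& i_s=i_{s+1},\\[4pt] \dfrac{[1][d+x]}{[x][d]}\,\psi_{\mathbf i}+\dfrac{[d-1]}{[d]}\,\psi_{\sigma_s\mathbf i},& i_s\ne i_{s+1},\quad d=a^{(s)}_{i_{s+1}}-a^{(s)}_{i_s}.\end{cases}\tag{4}$$

By Lagrange interpolation in $z_1,z_2,\dots$ successively, the $\psi_{\mathbf j}(c)$ form a basis of $H^*$, and

$$\psi_{\mathbf i}(a)=\sum_{\mathbf j}\psi_{\mathbf j}(c)\prod_{s=1}^k\ell_{i_sj_s}\big(a^{(s)},c^{(s)};|c|-u_s\big),\qquad \ell_{ij}(a,c;x)=\frac{[a_i-c_j+x]}{[x]}\prod_{m\ne j}\frac{[a_i-c_m]}{[c_j-c_m]}.\tag{5}$$

Here $c^{(s)}$ is formed from the word $\mathbf j$.

### 2.2 Fusion

Let $\lambda$ be a Young diagram with $k$ boxes and at most $N$ rows. The box $b=(i,j)$ has content $\chi(b)=j-i$. Give each box a parameter $u_b$. For an order $t=(b_1,\dots,b_k)$ of the boxes, put $H_t=H(u_{b_1},\dots,u_{b_k})$, and let $\bar t$ be the reverse order.

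Let $R_{t',t}:H_t\to H_{t'}$ be the product of the $R_s$ along a reduced word. Let $U_{t',t}$ be the same product with each $R_s(x)$ divided by $\rho(x)$. By the braid relation and (3), $U_{t'',t'}U_{t',t}=U_{t'',t}$ for generic $u_b$.

Let $t_0$ list the boxes row by row. Put

$$u_{(i,j)}=u+j-i+i\epsilon,\qquad \Phi=\lim_{\epsilon\to0}R_{\bar t_0,t_0},\qquad V_\lambda(u)=\operatorname{im}\Phi\subset H_{\bar t_0}.\tag{6}$$

This is the usual fusion procedure.

Call an order *standard* if it extends the coordinatewise partial order on boxes. Incomparable boxes have contents differing by at least $2$. So **if two orders agree on all comparable pairs, the operator $U$ between them is regular and invertible at $\epsilon=0$.**

For the rest of this section $\epsilon=0$. Let $\mathcal T$ be the set of semistandard tableaux of shape $\lambda$ with entries at most $N$. For $S\in\mathcal T$, choose a standard order $t$ along which $S$ weakly increases. Let $\mathbf d$ list the entries of $S$ in weakly decreasing order. The *fused intertwining vector* is

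$$\Psi_S(a)=\psi_{\mathbf d}(a)\,U_{\bar t,\bar t_0}\big|_{V_\lambda(u)}.$$

By (4) it does not depend on $t$. Section 4 proves that $\Phi$ exists and that the $\Psi_S(a)$ form a basis of $V_\lambda(u)^*$. Let $\Psi_S^*(a)$ be the dual basis. The generalization of Konno's matrix is

$$L^\lambda_{ST}(a,c\,|\,u)=\langle\Psi_S(a),\Psi_T^*(c)\rangle,\qquad\text{so that}\qquad \Psi_S(a)=\sum_TL^\lambda_{ST}\,\Psi_T(c).$$

Throughout, $\nu=\operatorname{wt}S$ and $\mu=\operatorname{wt}T$ record the multiplicities of the entries.

### 2.3 The general formula

For disjoint sets $I,J$ of boxes, of sizes $m,n$, put

$$C_{I,J}(w,x,y;\delta)=\frac{[w-y]_m[x-w]_n}{[x-y]_{m+n}}\prod_{b\in I,\,b'\in J}\rho(u_{b'}-u_b)\prod_{b\in I}\frac{[\delta+w+y-u_b-m-n+1]}{[\delta+x+y-u_b-m+1]}\prod_{b\in J}\frac{[\delta+w+x-u_b]}{[\delta+x+y-u_b-m]}.$$

Fix $S,T\in\mathcal T$, and put $\hat a=a+\nu-\mathbf 1$ and $\hat c=c+\mu$. We define two families of matrices indexed by $Q,Q'\in\mathcal T$.

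For $1\le r\le j<N$, the entry $E^{r,j}_{QQ'}$ is zero unless $Q'$ arises from $Q$ by changing a set $I$ of entries $j+1$ into $j$. In that case let $J$ be the set of remaining entries $j+1$, and put

$$E^{r,j}_{QQ'}=C_{I,J}\Big(\hat c_{j-r+1},\,c_{j+1},\,\hat a_r;\ \sum_{i\le j-r}\hat c_i+\sum_{i<r}\hat a_i+\sum_{i>j+1}c_i-\#\{b:Q(b)\le j\}\Big).$$

For $r,j\ge1$ with $r+j\le N$, the entry $F^{r,j}_{QQ'}$ is zero unless $Q'$ arises from $Q$ by changing a set $J$ of entries $j$ into $j+1$. In that case let $I$ be the set of remaining entries $j$, and put

$$F^{r,j}_{QQ'}=C_{I,J}\Big(c_{j+r},\,a_{N-r+1},\,\hat a_j;\ \sum_{i<j}\hat a_i+\sum_{i>j+r}c_i+\sum_{i>N-r+1}a_i-\#\{b:Q(b)<j\}\Big).$$

The sets $I$ and $J$ may be empty. The normalizing factors are

$$A_S(a)=\prod_b\big[|a|-u_b-S(b)+1\big]\prod_{i<j}[a_j-a_i+1]_{\nu_j}[a_i-a_j]_{\nu_i},$$

$$B_S(a)=\frac{\Delta(a)}{\Delta(a+\nu)}\prod_b\big[|a|-u_b\big]\prod_{i\ne j}[a_i-a_j+1]_{\nu_i},$$

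$$g_S=\prod_{S(b)=S(b')}\frac{[d+1]}{[d]}\prod_{S(b)>S(b')}\frac{[d+1]}{[d-1]}.$$

In $g_S$ the products run over pairs with $b$ before $b'$ in $t_0$, and $d=\chi(b')-\chi(b)$. Each pair that occurs is either incomparable or lies in one row with equal entries. So $g_S$ is finite and nonzero.

**Theorem A.** For all $N$, $\lambda$ and $S,T\in\mathcal T$,

$$L^\lambda_{ST}(a,c\,|\,u)=\frac{g_SA_S(a)}{g_TB_T(c)}\,M_{TS},\qquad M=\prod_{r=1}^{N-1}\big(E^{r,N-1}\cdots E^{r,r}\big)\prod_{r=1}^{N-1}\big(F^{r,1}\cdots F^{r,N-r}\big),$$

where $r$ increases from left to right in each product.

Each factor changes one row of the Gelfand–Tsetlin pattern. Hence $M_{TS}$ is a sum over $(N-1)^2$ intermediate rows, whatever the size of $\lambda$.

### 2.4 One-row diagrams

A one-row tableau is determined by its weight, so we use weights as labels.

**Theorem B.** Let $\lambda=(k)$ and $\zeta=u+k-1$.

(i) For all $w\in\mathbb C^N$ with $|w|=\zeta$,

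$$\prod_{i,j=1}^N[a_i-w_j]_{\nu_i}=\sum_{|\mu|=k}L^{(k)}_{\nu\mu}(a,c\,|\,u)\prod_{i,j=1}^N[c_i-w_j]_{\mu_i}.$$

(ii) We have

$$L^{(k)}_{\nu\mu}(a,c\,|\,u)=\big[|c|-u+1\big]\,\Delta(c+\mu)\sum_{y_1=0}^{\mu_1}\cdots\sum_{y_{N-1}=0}^{\mu_{N-1}}\Delta(-w)\,\frac{\prod_{i,j}[a_i-w_j]_{\nu_i}}{\prod'_{i,j}[c_i-w_j]_{\mu_i+1}}.\tag{7}$$

Here $w_j=c_j+y_j$ for $j<N$, and $w_N$ is fixed by $|w|=\zeta$. The prime omits the $N-1$ factors $[0]$.

With $\omega=\zeta-c_1-\dots-c_{N-1}$, the summand of (7) divided by its value at $y=0$ is

$$\prod_{i<j<N}\frac{[c_j-c_i+y_j-y_i]}{[c_j-c_i]}\prod_{j<N}\frac{[c_j-\omega+y_j+|y|]}{[c_j-\omega]}\prod_{i=1}^N\left(\frac{[c_i-\omega]_{|y|}[a_i+\nu_i-\omega]_{|y|}}{[c_i+\mu_i+1-\omega]_{|y|}[a_i-\omega]_{|y|}}\prod_{j<N}\frac{[c_j-c_i-\mu_i]_{y_j}[c_j-a_i+1]_{y_j}}{[c_j-c_i+1]_{y_j}[c_j-a_i-\nu_i+1]_{y_j}}\right).$$

So (7) is a very-well-poised series of the type studied in [KN, R2]. For $N=2$ it is a balanced ${}_{12}V_{11}$, and part (i) is (1) with $(\alpha,\beta,\gamma,\delta)=(a_1,a_2,c_1,c_2)-\frac\zeta2(1,1,1,1)$. Konno's theorem is the case $N=2$, $|a|=|c|$.

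### 2.5 Face weights

Let $\lambda'$ be a second diagram, with $l$ boxes. Let $\mathcal R$ be the product of the $R_s$ that carries the boxes of $\lambda$ past those of $\lambda'$. By the braid relation it restricts to

$$\mathcal R:V_\lambda(u)\otimes V_{\lambda'}(v+k)\to V_{\lambda'}(v)\otimes V_\lambda(u+l).$$

The fused face weights, in the bases $\Psi$, are defined by the fused vertex-face correspondence

$$\big(\Psi_{S'}(a)\otimes\Psi_S(a+\operatorname{wt}S')\big)\mathcal R=\sum_{T,T'}W^{S'S}_{TT'}(a)\;\Psi_T(a)\otimes\Psi_{T'}(a+\operatorname{wt}T).\tag{8}$$

**Theorem C.** Let $\lambda$ be arbitrary, let $\lambda'=(l)$, and let $\alpha,\beta\in\mathbb Z_{\ge0}^N$ have sum $l$. Then $W^{\alpha S}_{T\beta}(a)=0$ unless $\alpha+\nu=\mu+\beta$. In that case

$$W^{\alpha S}_{T\beta}(a)=\Gamma\cdot L^\lambda_{ST}\big(a+\alpha+\mathbf 1,\ a\ \big|\ u-v+|a|+1\big),$$

$$\Gamma=(-1)^{(N-1)k}\prod_{b\in\lambda}\frac{[v-u_b-1]}{[v-u_b]}\prod_{i,j=1}^N\frac1{[a_i-a_j+\alpha_i+1]_{\nu_i-\mu_j}}.$$

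No denominator in Theorem A or in (7) vanishes identically under this specialization, so both formulas apply directly.

Konno's addition formula, biorthogonality and Yang–Baxter relation also extend to these explicit functions. As $L^\lambda$ is a change-of-basis matrix,

$$L^\lambda(a,a'|u)\,L^\lambda(a',c|u)=L^\lambda(a,c|u),\qquad L^\lambda(a,c|u)\,L^\lambda(c,a|u)=1.$$

Expanding the left side of (8) in the basis attached to $c$, in two ways, gives

$$\sum_{T,T'}W^{S'S}_{TT'}(a)\,L^\lambda_{TQ}(a,c|u)\,L^{\lambda'}_{T'Q'}(a+\operatorname{wt}T,c+\operatorname{wt}Q|v+k)=\sum_{T,T'}L^{\lambda'}_{S'T'}(a,c|v)\,L^\lambda_{ST}(a+\operatorname{wt}S',c+\operatorname{wt}T'|u+l)\,W^{T'T}_{QQ'}(c).$$

## 3. Generic spectral parameters

In this section the $u_b$ are independent and generic, and we identify all $H_t$ by means of $U$. A *colouring* is any map from the boxes to $\{1,\dots,N\}$. A *frame* $Z=(Z_1,\dots,Z_N)$ consists of $N$ multisets of $N-1$ complex numbers. We call $Z_j$ the *zero set* of colour $j$.

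For a colouring $T$ and an order $t=(b_1,\dots,b_k)$ along which $T$ weakly increases, put

$$\phi_{T,t}(Z)=\prod_{s=1}^k\Big(\big[z_s-u_{b_s}-s+1+|Z_{T(b_s)}|\big]\prod_{w\in Z_{T(b_s)}}[z_s-w]\Big)\in H_t.$$

If $T(b_s)=T(b_{s+1})$ and $t'$ exchanges these two boxes, then

$$R_{t',t}\,\phi_{T,t}=\rho(u_{b_{s+1}}-u_{b_s})\,\phi_{T,t'}.\tag{9}$$

Indeed, $R_s$ commutes with multiplication by functions symmetric in $z_s,z_{s+1}$. This reduces (9) to $N=1$, where the spaces are one-dimensional. The constant is found by putting $z_{s+1}=z_s+1$.

Hence $\phi_T(Z)$ is independent of $t$. Dually, let $\psi_S(a)$ be the functional $\psi_{\mathbf d}(a)$ on $H_{t'}$. Here $t'$ is any order along which the colouring $S$ weakly decreases, and $\mathbf d$ is the resulting word. By (4) it is independent of $t'$. Transporting ordered tensors by $R$-matrices is the usual construction of Gelfand–Tsetlin vectors; see [K2].

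For $x,a\in\mathbb C^N$, let $Z(x,a)$ be the frame with

$$Z_j=\{x_1,\dots,x_{j-1},a_{j+1},\dots,a_N\}.$$

**Lemma 1.** Let $S,T$ be colourings of weights $\nu,\mu$, and put $h_S=\prod_{S(b)<S(b')}\rho(u_{b'}-u_b)^{-1}$. Then

$$\big\langle\psi_S(a),\phi_T(Z(a+\nu-\mathbf 1,a))\big\rangle=\delta_{ST}\,h_SA_S(a),\qquad \big\langle\psi_S(a),\phi_T(Z(a+\mu,a))\big\rangle=\delta_{ST}\,h_SB_S(a).$$

*Proof.* Let $t$ sort the boxes by increasing $T$, then by decreasing $S$. Let $t'$ sort them by decreasing $S$, then by increasing $T$. Break the remaining ties in the same way in both. The two orders differ exactly on the pairs with $S(b)<S(b')$ and $T(b)<T(b')$. By (4), $\psi_{\mathbf d}U_{t',t}$ is a combination of functionals $\psi_{\mathbf i}$ of weight $\nu$.

Suppose that $\psi_{\mathbf i}(\phi_{T,t})\ne0$. The first letter $i$ carries the point $a_i$, which lies in $Z_j$ for $j<i$. So every letter $i$ stands at a position of colour at least $i$.

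- In the first frame, the last letter $i$ carries $a_i+\nu_i-1$, which lies in $Z_j$ for $j>i$. So every letter $i$ stands at a position of colour exactly $i$.
- In the second frame, the first $\mu_1$ letters must be $1$. A further letter $1$ would carry $a_1+\mu_1$ at a position of higher colour and give zero. So the next $\mu_2$ letters are $2$, and so on.

In both cases $\nu=\mu$ and $\mathbf i$ is the increasing word.

Turning $\mathbf d$ into the increasing word requires $\sum_{i<j}\nu_i\nu_j$ adjacent transpositions. The operator $U_{t',t}$ has at most that many factors. Equality holds only if $S(b)<S(b')$ always implies $T(b)<T(b')$. Since the weights agree, this forces $S=T$.

If $S=T$, every factor must act by the transposition term of (4). Together they contribute

$$h_S\prod_{i<j}\ \prod_{p=0}^{\nu_i-1}\prod_{q=0}^{\nu_j-1}\rho(a_j+q-a_i-p)=h_S\prod_{i<j}\frac{[a_j-a_i+1]_{\nu_j}}{[a_j-a_i-\nu_i+1]_{\nu_j}}.$$

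The values of $\phi_{S,t}$ on the increasing word are, for the two frames respectively,

$$\prod_b\big[|a|-u_b-S(b)+1\big]\prod_{i<j}[a_j-a_i-\nu_i+1]_{\nu_j}[a_i-a_j]_{\nu_i},\qquad \prod_b\big[|a|-u_b\big]\prod_{i<j}[a_j-a_i-\nu_i]_{\nu_j}[a_i-a_j]_{\nu_i}.$$

Multiplying gives the lemma. ∎

**Lemma 2 (binomial theorem).** Let $X$ be a colour class of $T$ with zero set $P\cup\{w\}$. Let $p$ be the number of boxes of smaller colour. For generic $x,y$,

$$\phi_T(Z)=\sum_{I\sqcup J=X}C_{I,J}(w,x,y;|P|-p)\,\phi_{I,J}.$$

Here $\phi_{I,J}$ is formed like $\phi_T$, with $X$ replaced by two consecutive classes $I$ and $J$ whose zero sets are $P\cup\{x\}$ and $P\cup\{y\}$.

*Proof.* Only the variables at the positions of $X$ are involved. Remove the factor $\prod_s\prod_{w'\in P}[z_s-w']$, which is symmetric in them, and absorb $p-|P|$ into the $u_b$. This reduces us to $N=2$, $P=\emptyset$, $p=0$, with $X$ the set of all boxes.

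For given $I,J$ take $a=(y-m+1,x)$. The first frame of Lemma 1 is then $(\{x\},\{y\})$. By that lemma, $\psi_{I,J}(a)$ kills every $\phi_{I',J'}$ except $\phi_{I,J}$, on which its value is

$$[x-y+m]_n\,[y-x-m+1]_m\prod_{b\in I,\,b'\in J}\rho(u_{b'}-u_b)^{-1}\prod_{b\in I}[x+y-u_b-m+1]\prod_{b\in J}[x+y-u_b-m].$$

So the $2^{\#X}$ vectors $\phi_{I,J}$ form a basis.

The one-colour vector $\phi_T$ may be written in any order. With $J$ placed before $I$, direct substitution gives

$$\langle\psi_{I,J}(a),\phi_T\rangle=[x-w]_n\,[y-w-m+1]_m\prod_{b\in J}[w+x-u_b]\prod_{b\in I}[w+y-u_b-m-n+1].$$

Dividing this by the previous display gives $C_{I,J}(w,x,y;0)$. ∎

## 4. Specialization to a Young diagram

Now let the $u_b$ be as in (6). Then $R_{\bar t_0,t_0}=\kappa\,U_{\bar t_0,t_0}$, where $\kappa$ is the product of $\rho(u_{b'}-u_b)$ over all pairs with $b$ before $b'$ in $t_0$.

For small $\epsilon\neq0$, the operator $U_{\bar t_0,t}$ is defined for *every* order $t$. The reason is that it exchanges two boxes of one row only with a positive argument.

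Lemmas 3 and 4 are versions of standard facts about fusion. We prove them in the form we need. The residue argument is that of Cherednik and Nazarov [C, N].

**Lemma 3.** (a) $R_{\bar t_0,t_0}$ is regular at $\epsilon=0$.

(b) Let $t$ be standard. Suppose two consecutive boxes $b,b'$ of $t$ share an edge, and let $t'$ exchange them. Then $\Phi\,U_{t_0,t}R_{t,t'}=0$ at $\epsilon=0$.

*Proof.* A *segment* $X$ is a run of adjacent boxes in one row, listed from left to right. Let $\mathrm{Sym}_X$ be the image of $R_{\bar X,X}$. This matrix does not depend on $\epsilon$.

For segments $X,Y$ in different rows, the braid relation shows that $R_{\bar Y\bar X,\bar X\bar Y}$ maps $\mathrm{Sym}_X\otimes\mathrm{Sym}_Y$ into $\mathrm{Sym}_Y\otimes\mathrm{Sym}_X$. We call this restriction the *crossing* of $X$ and $Y$.

*Claim.* The crossing is regular at $\epsilon=0$ if the largest content in $X$ does not occur in $Y$, or if the smallest content in $Y$ does not occur in $X$.

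In the first case, move the boxes $y$ of $Y$ through $\bar X$ one at a time. It suffices to show that $R_{y\bar X,Xy}$ is regular. The only possible singular factor comes from a box $x\in X$ with $\chi(x)=\chi(y)$. By hypothesis, $x$ has a right neighbour $x^+$ in $X$.

Choose a reduced word that first moves $y$ next to $x^+$ and then reverses the triple $(x,x^+,y)$. This reversal is $R_s(e-1)R_{s+1}(e)R_s(1)$, with $e=u_y-u_x$. By (3), its residue at $e=0$ is a multiple of $R_s(-1)R_s(1)=0$.

In the second case, move the boxes $x$ of $X$ through $\bar Y$. Use the triple $(x,y^-,y)$, where $y^-$ is the left neighbour of $y$. Its reversal $R_{s+1}(e-1)R_s(e)R_{s+1}(1)$ is regular for the same reason. This proves the claim.

(a) Reverse each row, then cross the rows in pairs. The largest content of a row does not occur in a lower row, so the claim applies.

(b) Suppose $b,b'$ lie in one row. For $\epsilon\ne0$, the operator $R_{\bar t_0,t_0}U_{t_0,t}$ is a scalar multiple of $R_{\bar t_0,t}=R_{\bar t_0,t'}R_s(1)$. Also $R_{t,t'}=R_s(-1)$. So the product vanishes identically.

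Now let $b=(i,j)$ and $b'=(i+1,j)$. Write row $i$ as $X=X_1X_2$, where $X_2$ begins with $b$. Write row $i+1$ as $Y=Y_1Y_2$, where $Y_1$ ends with $b'$. Let $t''$ be $t_0$ with $XY$ replaced by $X_1Y_1X_2Y_2$. The following reduced factorization shows that $R_{\bar t_0,t''}$ is regular.

1. Reverse the four segments and all other rows.
2. Cross $X_1$ with $Y_1$, and $X_2$ with $Y_2$. These crossings are regular by the second and first case of the claim, respectively.
3. Pass from $\bar Y_1\bar X_1\bar Y_2\bar X_2$ to $\bar Y_2\bar Y_1\bar X_2\bar X_1=\bar Y\bar X$. No two boxes of equal content are exchanged.
4. The operator so far has another reduced word whose last step reverses $Y$ and $X$. So on these two rows its image lies in $\mathrm{Sym}_Y\otimes\mathrm{Sym}_X$. Cross the remaining pairs of whole rows as in (a).

The orders $t'$ and $t''$ agree on comparable pairs, so $U_{t'',t'}$ is regular. Comparing normalizations gives

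$$R_{\bar t_0,t_0}U_{t_0,t}R_{t,t'}=\rho(u_b-u_{b'})\prod_{x\in X_2,\,y\in Y_1}\rho(u_y-u_x)\cdot R_{\bar t_0,t''}U_{t'',t'}.$$

At $\epsilon=0$ we have $u_b-u_{b'}=1$, and every $u_y-u_x$ is a negative integer. The pair $(b,b')$ contributes $\rho(-1)=0$. ∎

**Lemma 4.** $\dim V_\lambda(u)\le\#\mathcal T$.

*Proof.* For $f\in V_\lambda(u)^*$ and $t$ standard, put $f_t=f\,\Phi\,U_{t_0,t}$. The family $(f_t)$ determines $f$. Let $t'$ exchange the boxes $b_s,b_{s+1}$ of $t$, and put $d=\chi(b_{s+1})-\chi(b_s)\ne0$. Then

$$f_tR_s(-d)=\rho(-d)f_{t'},$$

where $f_{t'}=0$ if $t'$ is not standard. For standard $t'$ this is the definition of $U$. Otherwise it is Lemma 3(b).

In the variables $\eta z_s$, the space $V$ does not depend on $\eta$. By (2), this linear system is holomorphic at $\eta=0$, where $R_s(x)=x^{-1}+\sigma_s$. There it reads

$$f_t\sigma_s=d^{-1}f_t+(1-d^{-1})f_{t'}.$$

This is Young's seminormal form. Its solutions are the $\mathfrak S_k$-homomorphisms from the Specht module of shape $\lambda$ to $(V^*)^{\otimes k}$. By Schur–Weyl duality they form a space of dimension $\#\mathcal T$.

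By semicontinuity, $\operatorname{rank}\Phi\le\#\mathcal T$ for small $\eta$. The entries of $\Phi$ are meromorphic in $\eta\ne0$, with poles only where some $[n]$ vanishes. So the minors of size $\#\mathcal T+1$ vanish for every admissible $\eta$. ∎

### The basis property

For a colouring $T$, a frame $Z$ and small $\epsilon\neq0$, put

$$\xi_T(Z)=\kappa\,U_{\bar t_0,t}\,\phi_{T,t}(Z)\in H_{\bar t_0}.$$

Suppose $T$ weakly increases along rows and columns. Then $t$ can be chosen standard, and $\xi_T=R_{\bar t_0,t_0}U_{t_0,t}\phi_{T,t}$. By Lemma 3(a), $\xi_T$ has a limit $\xi^0_T\in V_\lambda(u)$.

*If such a $T$ is not semistandard, then $\xi_T^0=0$.* Indeed, two vertically adjacent boxes then have the same colour. In a finite poset, any covering pair is consecutive in some linear extension. Applying this to their colour class, we may take the two boxes consecutive in $t$. By (9), $\phi_{T,t}=R_{t,t'}\phi_{T,t'}/\rho(1)$ at $\epsilon=0$, and Lemma 3(b) applies.

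For $S\in\mathcal T$, cancelling common factors shows that $\kappa h_S\to g_S$. So for $S,T\in\mathcal T$, Lemma 1 gives

$$\big\langle\Psi_S(a),\xi^0_T(Z(a+\nu-\mathbf 1,a))\big\rangle=\delta_{ST}\,g_SA_S(a),\tag{10}$$

$$\big\langle\Psi_S(c),\xi^0_T(Z(c+\mu,c))\big\rangle=\delta_{ST}\,g_TB_T(c).$$

The second identity shows that the $\Psi_S(c)$ are linearly independent. By Lemma 4 they form a basis of $V_\lambda(u)^*$, and

$$\Psi_T^*(c)=\frac{\xi_T^0(Z(\hat c,c))}{g_TB_T(c)}.\tag{11}$$

### Proof of Theorem A

We change the frame from $Z(\hat c,c)$ to $Z(\hat a,a)$, with one step for each factor of $M$, read from left to right. The descriptions of the frames below follow by induction along this sequence.

*Step $E^{r,j}$.* Put $P=\{\hat c_1,\dots,\hat c_{j-r},\ \hat a_1,\dots,\hat a_{r-1},\ c_{j+2},\dots,c_N\}$. Before the step,

$$Z_j=P\cup\{c_{j+1}\},\qquad Z_{j+1}=P\cup\{\hat c_{j-r+1}\}.$$

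Apply Lemma 2 to colour $j+1$, with $x=c_{j+1}$ and $y=\hat a_r$. The class $I$ has zero set $Z_j$, so it merges with colour $j$. The new $Z_{j+1}$ is $P\cup\{\hat a_r\}$. After all these steps the frame is $Z(\hat a,c)$.

*Step $F^{r,j}$.* Put $P=\{\hat a_1,\dots,\hat a_{j-1},\ c_{j+r+1},\dots,c_N,\ a_{N-r+2},\dots,a_N\}$. Before the step,

$$Z_j=P\cup\{c_{j+r}\},\qquad Z_{j+1}=P\cup\{\hat a_j\}.$$

Apply Lemma 2 to colour $j$, with $x=a_{N-r+1}$ and $y=\hat a_j$. The class $J$ merges with colour $j+1$. The new $Z_j$ is $P\cup\{a_{N-r+1}\}$. After all these steps the frame is $Z(\hat a,a)$.

For $Q\in\mathcal T$ and small $\epsilon\neq0$, each step gives an identity

$$\xi_Q(Z_{\rm old})=\sum_{I,J}C_{I,J}\,\xi_{Q'}(Z_{\rm new}),$$

where $Q'$ is the new colouring. The class being split is a horizontal strip. Its contents are therefore distinct, and $C_{I,J}$ is regular at $\epsilon=0$.

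If a box of $I$ is the right neighbour of a box of $J$, then $C_{I,J}$ contains $\rho(-1)$ and vanishes identically in $\epsilon$. In every other term, $Q'$ weakly increases along rows and columns. So we may let $\epsilon\to0$ term by term, and only semistandard $Q'$ survive. Their coefficients are the entries of $E^{r,j}$ or $F^{r,j}$.

Composing the steps gives

$$\xi_T^0(Z(\hat c,c))=\sum_{Q\in\mathcal T}M_{TQ}\,\xi_Q^0(Z(\hat a,a)).$$

Apply $\Psi_S(a)$ and use (10) and (11). ∎

## 5. Proof of Theorem B

For $\lambda=(k)$ we have $H_{\bar t_0}=\Theta_N(\zeta)^{\otimes k}$. By (2), $R_s(1)=(1+\sigma_s)\circ\rho(z_{s+1}-z_s)$. Any $R_s(1)$ can be taken as the leftmost factor of $\Phi$. So $V_{(k)}(u)$ consists of symmetric functions, and by dimension it contains all of them. The functional $\Psi_\nu(a)$ is evaluation at the points $a_i+r$, $0\le r<\nu_i$, in any order.

Define homogeneous polynomials of degree $k$ on $\Theta_N(\zeta)$ by

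$$\pi_{\nu,a}(f)=\langle\Psi_\nu(a),f^{\otimes k}\rangle=\prod_i\prod_{r=0}^{\nu_i-1}f(a_i+r).$$

Then

$$\pi_{\nu,a}=\sum_\mu L^{(k)}_{\nu\mu}\,\pi_{\mu,c}.\tag{12}$$

Evaluating at $f_w(z)=\prod_j[z-w_j]$ proves (i). The function $f_w^{\otimes k}$ is the dual Cauchy kernel used in [IN].

For (ii) we use the Euler–Jacobi theorem [GH, Ch. 5]. It states that if polynomials $P_1,\dots,P_n$ on $\mathbb C^n$ have only simple common zeros and none at infinity, then

$$\sum_{\text{zeros}}\frac{G}{\operatorname{Jac}(P_1,\dots,P_n)}=0\qquad\text{whenever}\quad\deg G<\sum_i(\deg P_i-1).$$

Fix $\mu$. Put $P_i(f)=\prod_{r=0}^{\mu_i}f(c_i+r)$, and let $P_i^y$ be this product without the factor $r=y_i$. With $y$ and $w$ as in (7), and $w'=(w_1,\dots,w_{N-1})$, define

$$\Lambda(\pi)=\sum_y\frac{\pi(f_w)}{\Delta(w')\,P_N(f_w)\prod_{i<N}P_i^y(f_w)}.$$

We claim that

$$\Lambda(\pi_{\mu',c})=\frac{\delta_{\mu\mu'}}{[|c|-u+1]\,\Delta(c+\mu)}\qquad(|\mu'|=k).\tag{13}$$

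If $\mu'=\mu$, only $y=(\mu_1,\dots,\mu_{N-1})$ contributes. That term is $1/\big(\Delta(w')f_w(c_N+\mu_N)\big)$, which is the stated value.

If $\mu'\ne\mu$, then $\mu_i'>\mu_i$ for some $i$, so $P_i$ divides $\pi_{\mu',c}$. For $i<N$ every term vanishes. For $i=N$ write $\pi_{\mu',c}=P_NG$, so that $\deg G=\sum_{i<N}\mu_i-1$.

Work on the affine space $\{f:f(z_0)=1\}$, with $z_0$ generic. There the common zeros of $P_1,\dots,P_{N-1}$ are the points $f_w/f_w(z_0)$, and none lies at infinity. For a basis $\theta_1,\dots,\theta_N$ of $\Theta_N(\zeta)$, the elliptic Vandermonde formula says

$$\det\big(\theta_i(x_j)\big)=\mathrm{const}\cdot\big[|x|-\zeta\big]\,\Delta(x).$$

At $x=(w',z_0)$ this is $\mathrm{const}\cdot f_w(z_0)\Delta(w')$. So the Jacobian at $f_w/f_w(z_0)$ is

$$\mathrm{const}\cdot f_w(z_0)\,\Delta(w')\prod_{i<N}P_i^y\big(f_w/f_w(z_0)\big)\ne0,$$

with a constant independent of $y$. In $G/\operatorname{Jac}$ the powers of $f_w(z_0)$ cancel. The Euler–Jacobi theorem therefore gives $\Lambda(P_NG)=0$, which proves (13).

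Applying $\Lambda$ to (12) gives $L^{(k)}_{\nu\mu}=[|c|-u+1]\,\Delta(c+\mu)\,\Lambda(\pi_{\nu,a})$. This is (7), because

$$\prod_{i,j}{}'\,[c_i-w_j]_{\mu_i+1}=P_N(f_w)\prod_{i<N}\Big(P_i^y(f_w)\prod_{j\ne i}[w_i-w_j]\Big),\qquad \prod_{i<N}\prod_{j\neq i}[w_i-w_j]=\Delta(w')\Delta(-w).\qquad∎$$

## 6. Proof of Theorem C

**One box.** Let a box $b$ cross $V_{(l)}$, and put $x=v-u_b$. For $f(z;y_1,\dots,y_l)$ symmetric in $y$, we claim that

$$(\mathcal Rf)(y;z)=\prod_r\frac{[z-y_r-1]}{[z-y_r]}\,f(z;y)+\sum_r\frac{[1][z-y_r+x]}{[x][z-y_r]}\prod_{r'\ne r}\frac{[y_r-y_{r'}-1]}{[y_r-y_{r'}]}\,f\big(y_r;y|_{y_r\to z}\big).\tag{14}$$

Expand $\mathcal R=R_l\cdots R_1$ by (2). The result is a combination of the $l+1$ values of $f$ shown, with coefficients independent of $N$. The coefficients of $f(z;y)$ and of $f(y_l;\cdot)$ each arise from a single term, and they are as stated. The function $\mathcal Rf$ is symmetric in $y$. For $N>l$ the $l+1$ evaluations are linearly independent at generic points. So symmetry determines the other coefficients, and (14) follows.

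Put $a'=a+\alpha$. Take $z=a_i'$, and let $y$ consist of the points $a_m+r$ with $0\le r<\alpha_m$. A term of the sum in (14) vanishes unless $y_r$ is an initial point $a_j$. The products telescope and give

$$\big(\Psi_\alpha(a)\otimes\psi_i(a')\big)\mathcal R=\sum_jW_{ij}\;\psi_j(a)\otimes\Psi_{\alpha+e_i-e_j}(a+e_j),\qquad W_{ij}=\frac{[a_i'-a_j+x]}{[x]}\,\frac{\prod_{m\ne i}[a_j-a_m']}{\prod_{m\ne j}[a_j-a_m]}.$$

Here the first term of (14) vanishes if $\alpha_i>0$, and it supplies $W_{ii}$ if $\alpha_i=0$. Also $W_{ij}=0$ when $\alpha+e_i-e_j$ has a negative entry. Comparison with (5) gives

$$W_{ij}=(-1)^{N-1}\frac{[x-1]}{[x]}\prod_{p,q}\frac{1}{[a_p'-a_q+1]_{\delta_{pi}-\delta_{qj}}}\cdot\ell_{ij}(a'+\mathbf 1,a;x-1).\tag{15}$$

**Words.** Now let all $k$ boxes cross. Let $\mathbf i,\mathbf j$ be words of weights $\nu,\mu$. Let $W_{\mathbf{ij}}$ be the coefficient of $\psi_{\mathbf j}(a)\otimes\Psi_\beta(a+\mu)$ in $\big(\Psi_\alpha(a)\otimes\psi_{\mathbf i}(a')\big)\mathcal R$. It vanishes unless $\beta=\alpha+\nu-\mu$, which we now assume.

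Let $\ell_{\mathbf{ij}}$ be the coefficient in (5) for the heights $(a'+\mathbf 1,a)$ and the parameters $u_b-v+|a|+1$. For these parameters the last argument of each factor $\ell$ is $v-u_b-1$, as in (15). We claim that

$$W_{\mathbf{ij}}=\Gamma\,\ell_{\mathbf{ij}}.\tag{16}$$

Suppose that all intermediate weights $\alpha+\sum_{r\le s}(e_{i_r}-e_{j_r})$ are nonnegative. Then $W_{\mathbf{ij}}$ is a product of $k$ factors (15), and their prefactors telescope to $\Gamma$.

Otherwise $W_{\mathbf{ij}}=0$. Since $\beta\ge0$, some step raises a coordinate $i$ of the intermediate weight from $-1$ to $0$. At that step $i_s=i\ne j_s$, and the factor $m=i$ in $\ell_{i_sj_s}$ is $[0]$. So $\ell_{\mathbf{ij}}=0$ as well. This proves (16).

**Tableaux.** By (4), we have $\Psi_S(a)=\sum_{\mathbf i}p_{S\mathbf i}(a)\psi_{\mathbf i}(a)$ on $V_\lambda(u)$. The sum is over words of weight $\nu$. The coefficients are independent of $u$ and depend on $a$ only through the differences $a_i-a_j$.

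Conversely, write $\psi_{\mathbf j}(a)=\sum_Tq_{\mathbf jT}(a)\Psi_T(a)$ on $V_\lambda(u)$. By (4), the matrix of $\Phi$ in the bases $\psi(a)$ preserves weight and is independent of $u$. The $q_{\mathbf jT}$ are the unique solution of $\psi_{\mathbf j}\Phi=\sum_Tq_{\mathbf jT}\Psi_T\Phi$. So they too preserve weight and are independent of $u$.

Therefore

$$W^{\alpha S}_{T\beta}(a)=\sum_{\mathbf i,\mathbf j}p_{S\mathbf i}(a')\,W_{\mathbf{ij}}\,q_{\mathbf jT}(a),\qquad L^\lambda_{ST}\big(a'+\mathbf 1,a\,\big|\,u-v+|a|+1\big)=\sum_{\mathbf i,\mathbf j}p_{S\mathbf i}(a')\,\ell_{\mathbf{ij}}\,q_{\mathbf jT}(a).$$

Theorem C now follows from (16). ∎
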